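\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newcommand{\CP}{\mathsf{CP}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\bx}{\mathbf{x}}

\newtheorem{definition}{Definition}
\newtheorem{result}{Result}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A short proof of the lower bound for predecessor searching\\
in the cell probe model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em static predecessor searching}, a set of $n$ integers from a
universe of size $m$ is stored in a table, and a query asks for the
largest stored integer not exceeding a given one. Sen and Venkatesh
proved that with $n^{O(1)}$ cells of $(\log m)^{O(1)}$ bits, randomised
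and address-only quantum query schemes need
$\Omega(\log\log m/\log\log\log m)$ probes as a function of $m$, and
$\Omega(\sqrt{\log n/\log\log n}\,)$ probes as a function of $n$.

We give a short proof of this theorem that treats both kinds of scheme
at once. The new ingredient is a direct, worst-case proof of round
elimination. We measure a prefix of the sender's input by the largest
entropy that her first message can have, over all ways of extending the
prefix at random. A greedy search finds a prefix at which no choice of
the next block lowers this measure by much, and there the message can be
dropped. The proof needs no input distribution, minimax theorem, mutual
information or chain rule.
\end{abstract}

\section{Introduction}

\subsection{The problem and the model}
We write $[m]=\{0,\ldots,m-1\}$, and $\log$ is to base $2$.

\begin{definition}[Static predecessor searching]
The data in the {\em $(m,n)$-static predecessor problem} is a set
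$S\subseteq[m]$ with $|S|=n$. A query is an element $x\in[m]$. Its
answer is $\max\{y\in S: y\le x\}$, or $-1$ if there is no such $y$.
\end{definition}

\begin{definition}[The cell probe model, \cite{yao}]
An {\em $(s,w,t)$ cell probe scheme} encodes each $S$ deterministically
as a table of $s$ cells with $w$ bits each. Its query algorithm receives
$x$ and makes at most $t$ adaptive probes to the table; all other
computation is free. The algorithm may be deterministic, randomised or
address-only quantum (Section~\ref{sec:address}). The {\em error} of the
scheme is the largest probability of a wrong answer over all $S$ and $x$.
\end{definition}

\subsection{Previous work}
Improving on the data structures of van Emde Boas~\cite{veb} and of
Fredman and Willard~\cite{fw}, Beame and Fich~\cite{bf} answered queries
deterministically with
$O\bigl(\min\{\log\log m/\log\log\log m,\sqrt{\log n/\log\log n}\}\bigr)$
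probes, using polynomial space and $O(\log m)$-bit cells.

Lower bounds began with Ajtai~\cite{ajtai}, whose argument
Miltersen~\cite{miltersen} recast in terms of communication complexity.
Beame and Fich matched both terms of their upper bound for deterministic
schemes; see also Xiao~\cite{xiao}. Miltersen, Nisan, Safra and
Wigderson~\cite{mnsw} isolated the {\em round elimination lemma} and used
it to prove weaker bounds that allow randomisation. Sen and
Venkatesh~\cite{sv} sharpened the lemma using the information-theoretic
methods of Klauck, Nayak, Ta-Shma and Zuckerman~\cite{kntz}, and so
obtained the optimal bounds for randomised and address-only quantum
schemes. Their proof is the closest to ours and is the simplest proof of
the full theorem that we know of. Expositions appear
in~\cite{demaine,fillinger}. P\v{a}tra\c{s}cu and Thorup~\cite{pt} later
determined the whole deterministic tradeoff between time and space, by
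more involved methods.

\subsection{Our results}
We reprove the theorem of Sen and Venkatesh.

\begin{result}
\label{res:main}
A randomised or address-only quantum $(n^{O(1)},(\log m)^{O(1)},t)$ cell
probe scheme for the $(m,n)$-static predecessor problem with error at
most $1/3$ has
\begin{enumerate}
\item[(a)] $t=\Omega\bigl(\frac{\log\log m}{\log\log\log m}\bigr)$ as a
function of $m$;
\item[(b)] $t=\Omega\bigl(\sqrt{\frac{\log n}{\log\log n}}\,\bigr)$ as a
function of $n$.
\end{enumerate}
\end{result}

As usual, (a) means that the bound holds for every large $m$ and a
suitable $n$, and (b) that it holds for every large $n$ and a suitable
$m$. Theorem~\ref{thm:main} specifies the pairs $(m,n)$.

The proof goes through round elimination. Let $f$ be a partial Boolean
function on a finite set $\cX\times\cY$. In the game $f^{(k),A}$
of~\cite{mnsw}, Alice holds {\em blocks} $x_1,\ldots,x_k\in\cX$. Bob
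holds an index $i\in\{1,\ldots,k\}$, the blocks $x_1,\ldots,x_{i-1}$, and
some $y\in\cY$. The required output is $f(x_i,y)$. Exchanging the roles
of the players gives $f^{(k),B}$.

\begin{result}
\label{res:elim}
Allow the players arbitrary prior entanglement. If a protocol for
$f^{(k),A}$ begins with an $l$-qubit message from Alice, then deleting
that message gives a protocol for $f$ whose worst-case error is larger by
at most $\sqrt{2l\ln 2/k}$.
\end{result}

This is the error term of the quantum round elimination lemma
in~\cite{sv}. Our contribution is the proof.

\subsection{Our techniques}
The proof of round elimination in~\cite{sv} passes from the worst case to
the average case by the minimax theorem. It builds an input distribution
for $f^{(k),A}$, splits the information in the first message by the chain
rule, and defines an auxiliary protocol for every index and prefix. It
then removes the first message of each of these using the average
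encoding theorem, and averages over them. The quantum case is done
separately, and introduces quantum public coins and `safe' messages to
support these steps.

We stay in the worst case throughout. The idea is easiest to see when the
protocol is deterministic. For a sequence of blocks $u$, let $N(u)$ be
the set of first messages that Alice sends on inputs beginning with $u$.
It has between $1$ and $2^l$ elements, and it shrinks as $u$ grows. Grow
$u$ from the empty sequence by always appending the block that shrinks
$N(u)$ the most. At one of the $k$ steps we must have
\[
|N(ux)|\ \ge\ 2^{-l/k}\,|N(u)|\qquad\mbox{for every block $x$.}
\]
To compute $f(x,y)$, the players draw a message from $N(u)$ with a public
coin. With probability at least $2^{-l/k}$, Alice can extend $ux$ to an
input on which she would have sent exactly that message. So she need not
send it.

For a randomised or quantum protocol, we replace the set $N(u)$ by the
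convex hull of Bob's possible states after the first message, and
$\log|N(u)|$ by the maximum entropy in that hull. The greedy search is
unchanged. The one further thing to prove is that a state of nearly
maximum entropy in a convex set is close to the maximiser
(Lemma~\ref{lem:entropy}).

This choice of prefix by maximum entropy is the part that we believe to
be new. The other ingredients are known.
\begin{itemize}
\item Alternating round elimination with two self-reductions is the plan
of~\cite{mnsw}. We use it for the coloured predecessor
problem~\cite{miltersen,pt}, with essentially the parameters
of~\cite{sv}. The simulation of address-only probes is also
from~\cite{sv}.
\item The combinatorial proofs in~\cite{ajtai,bf,mnsw} also search for a
good prefix, guided by the density of a set of inputs.
Viola~\cite{viola} uses a greedy density argument for deterministic
pointer chasing.
\item Replacing a quantum message by shared entanglement and a local
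operation is the idea behind the round reduction of~\cite{kntz}.
\item Lemma~\ref{lem:entropy} combines Csisz\'ar's Pythagorean
inequality~\cite{csiszar} with a standard lower bound on relative entropy
(see~\cite{cl}). We prove it from scratch.
\end{itemize}

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} contains the definitions, the reductions and the
textbook facts that we use. Section~\ref{sec:entropy} proves the entropy
lemma, and Section~\ref{sec:elim} uses it to prove round elimination.
The lower bound for predecessor follows in Section~\ref{sec:pred}, and
Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}
\label{sec:prelim}

\subsection{The address-only quantum cell probe model}
\label{sec:address}
A quantum query algorithm has an address register, a $w$-qubit data
register and a work register. It alternates between unitaries that do not
depend on the table $T$ and probes
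$\ket{j,d,z}\mapsto\ket{j,d\oplus T_j,z}$, and ends with a measurement.
It is {\em address-only}~\cite{sv} if, just before the $r$th probe, the
data register is unentangled with the rest and is in a pure state
$\ket{\theta_r}$ that depends only on $r$.

\subsection{Quantum communication protocols}
All registers are finite dimensional. Alice and Bob begin with a shared
state that does not depend on their inputs. They then move alternately.
In a move, a player applies a quantum channel, chosen according to that
player's input, to his or her own registers, and sends a register to the
other player. Finally one designated player makes a measurement, again
chosen according to his or her input, and outputs the result. Randomised
protocols are a special case. The {\em error} of a protocol for a partial
function is the largest probability of a wrong output over the inputs on
which the function is defined.

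Following~\cite{sv}, a $[t;l_1,\ldots,l_t]^A$ protocol has $t$ messages,
of $l_1,\ldots,l_t$ qubits, and Alice sends the first. In a $(t,a,b)^A$
protocol, moreover, Alice's messages have $a$ qubits and Bob's have $b$.
The superscript $B$ means that Bob moves first.

\subsection{Predecessor searching and communication complexity}
Fix an alphabet $[K]$. We identify a string in $[K]^\ell$ with the
integer that it represents in base $K$.

\begin{definition}[Coloured predecessor]
In the game $\CP_{\ell,q}$, Alice holds $x\in[K]^\ell$. Bob holds a set
$S\subseteq[K]^\ell$ of at most $q$ {\em keys}, each coloured $0$ or $1$.
Alice must output the colour of the largest key $y\le x$. The function is
undefined if there is no such key.
\end{definition}

\begin{lemma}
\label{lem:sim}
Let $q\le n$, $4K^\ell+n\le m$ and $a=\lceil\log s\rceil$. A randomised
or address-only quantum $(s,w,t)$ scheme for the $(m,n)$-static
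predecessor problem yields a $(2t,a,a+w)^A$ protocol for $\CP_{\ell,q}$
with no larger error.
\end{lemma}
\begin{proof}
Bob represents a key $y$ of colour $\chi$ by the integer $4y+\chi$. He
pads the set to size $n$ with integers that are at least $4K^\ell$, and
builds its table. Alice runs the query $4x+2$. The parity of its
predecessor is the required colour.

For a classical probe, Alice sends the address and Bob returns the
contents. For the $r$th address-only probe, Alice discards her data
register and sends the address register. Bob prepares a new data register
in the state $\ket{\theta_r}$, performs the probe, and returns both
registers. This reproduces the state of the algorithm exactly. Padding
and dummy messages give the stated form.
\end{proof}

\begin{lemma}
\label{lem:self}
With no change to the messages, the first player or the error bound,
\begin{enumerate}
\item[(a)] a protocol for $\CP_{k\ell,q}$ solves $\CP_{\ell,q}^{(k),A}$;
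\item[(b)] a protocol for $\CP_{\ell+1,Kq}$ solves $\CP_{\ell,q}^{(K),B}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Keys keep their colours in both reductions.

(a) Alice uses the concatenation $x_1\cdots x_k$. Bob replaces each key
$y$ by $x_1\cdots x_{i-1}\,y\,0^{(k-i)\ell}$. This preserves the order of
the keys, and the new key is at most Alice's string exactly when
$y\le x_i$.

(b) Bob holds $S_1,\ldots,S_K$. He prefixes the keys of each $S_j$ with
the letter $j-1$ and takes the union. Alice holds $i$ and $x$, and
prefixes $x$ with the letter $i-1$. If $y$ is the predecessor of $x$ in
$S_i$, then the prefixed copy of $y$ is the predecessor of her new string.
\end{proof}

\subsection{Some quantum information theoretic facts}
Let $H(\rho)=-\Tr\rho\ln\rho$ be the von Neumann entropy, in nats, and
let $\|\cdot\|$ be the Euclidean norm of a vector or the Frobenius norm
of a matrix. We use three textbook facts. The first is subadditivity
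together with the Araki--Lieb inequality~\cite[Section~11.3.4]{nc}.

\begin{fact}
\label{fact:range}
If $\rho$ is a state of registers $EM$, with reduced state $\eta$ on $E$,
and $M$ has $l$ qubits, then $|H(\rho)-H(\eta)|\le l\ln 2$.
\end{fact}

\begin{fact}
\label{fact:local}
If a pure state $\ket{\psi}$ of $AB$ and a state $\omega$ of $A'B$ have
the same reduced state on $B$, then some channel from $A$ to $A'$ turns
$\ket{\psi}$ into $\omega$.
\end{fact}
To see this, purify $\omega$ with a large enough register $R$. Two
purifications of the same state of $B$ are related by an isometry, here
from $A$ to $A'R$~\cite[Section~2.5]{nc}. Apply it and discard $R$.

\begin{fact}
\label{fact:close}
If an experiment is run on the unit vector $\ket{\phi}$ instead of
$\ket{\psi}$, the probability of any event changes by at most
$\|\ket{\psi}-\ket{\phi}\|$.
\end{fact}
Indeed, if the event has measurement operator $0\le F\le I$, the change
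is $\mathrm{Re}\,\bra{\psi-\phi}(F-I/2)\ket{\psi+\phi}$ up to sign, and
$F-I/2$ has operator norm at most $1/2$.

For a state $\sigma$ of a register $B$, put
$\ket{\sqrt\sigma}=\sum_j\ket{j}_A\otimes\sqrt\sigma\ket{j}_B$. This is a
purification of $\sigma$, and its coordinates are the entries of
$\sqrt\sigma$. Hence
\begin{equation}
\label{eq:vec}
\bigl\|\ket{\sqrt\rho}-\ket{\sqrt\sigma}\bigr\|=\|\sqrt\rho-\sqrt\sigma\|.
\end{equation}

\section{States of nearly maximum entropy}
\label{sec:entropy}

\begin{lemma}
\label{lem:entropy}
Suppose $\sigma$ has maximum entropy in a convex set $C$ of density
matrices. Then every $\rho\in C$ satisfies
$\|\sqrt\rho-\sqrt\sigma\|^2\le H(\sigma)-H(\rho)$.
\end{lemma}
\begin{proof}
First let $\alpha$ and $\tau$ be any density matrices such that the
support of $\tau$ contains that of $\alpha$. Let $p_i$ and $q_j$ be their
nonzero eigenvalues, with orthonormal eigenvectors $e_i$ and $g_j$
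respectively. Put $c_{ij}=|\langle e_i|g_j\rangle|^2$, so that
$\sum_jc_{ij}=1$. The inequality $\ln z\ge 1-1/z$ at $z=\sqrt{p_i/q_j}$
gives
\begin{equation}
\label{eq:klein}
-\Tr\alpha\ln\tau-H(\alpha)
=\sum_{i,j}c_{ij}\,p_i\ln\frac{p_i}{q_j}
\ \ge\ 2\sum_{i,j}c_{ij}\bigl(p_i-\sqrt{p_iq_j}\bigr)
=\|\sqrt\alpha-\sqrt\tau\|^2 .
\end{equation}
Now take $\tau=\lambda\rho+(1-\lambda)\sigma\in C$ with $0<\lambda<1$.
Applying (\ref{eq:klein}) to $\alpha=\rho$ and to $\alpha=\sigma$, we get
\begin{align*}
H(\sigma)\ \ge\ H(\tau)
&=-\lambda\Tr\rho\ln\tau-(1-\lambda)\Tr\sigma\ln\tau\\
&\ge\lambda\bigl(H(\rho)+\|\sqrt\rho-\sqrt\tau\|^2\bigr)
+(1-\lambda)H(\sigma).
\end{align*}
Thus $\|\sqrt\rho-\sqrt\tau\|^2\le H(\sigma)-H(\rho)$. Let $\lambda\to0$.
\end{proof}

\section{The round elimination lemma}
\label{sec:elim}

\begin{lemma}[Round elimination]
\label{lem:elim}
If $f^{(k),A}$ has a $[t;l_1,\ldots,l_t]^A$ protocol with error at most
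$\delta$, then $f$ has a $[t-1;l_2,\ldots,l_t]^B$ protocol with error at
most $\delta+\sqrt{2l_1\ln 2/k}$, in which the same player gives the
output. The same holds with Alice and Bob exchanged.
\end{lemma}
\begin{proof}
Let $\cP$ be the given protocol and put $\Delta=2l_1\ln 2/k$. We may
assume that Alice writes her input $\bx\in\cX^k$ into a private classical
register in her first move, and reads it from there afterwards. Let
$\omega_\bx$ be the joint state just after the first message arrives. Bob
has not moved yet, so this state does not depend on his input. He holds
his part $E$ of the shared state and the message $M$. Let $\rho_\bx$ be
the reduced state of $EM$. Alice has not acted on $E$, so all the
$\rho_\bx$ have the same reduced state on $E$.

\medskip\noindent{\bf Choosing the prefix.}
For a sequence $u$ of at most $k$ blocks, let
\[
C_u=\mbox{convex hull of }\{\rho_\bx:\bx\mbox{ begins with }u\},
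\]
and let $\sigma_u$ be a state of maximum entropy in this compact set. By
Fact~\ref{fact:range}, all the numbers $H(\sigma_u)$ lie in an interval
of length $2l_1\ln 2=k\Delta$.

Start with $u$ empty, and $k$ times append a block $x$ that minimises
$H(\sigma_{ux})$. At one of these steps the entropy falls by at most
$\Delta$. Fix the prefix $u$ just before that step. Then
$H(\sigma_u)-H(\sigma_{ux})\le\Delta$ for every $x\in\cX$. Since
$\sigma_{ux}\in C_{ux}\subseteq C_u$, Lemma~\ref{lem:entropy} gives
\begin{equation}
\label{eq:near}
\|\sqrt{\sigma_{ux}}-\sqrt{\sigma_u}\|\le\sqrt\Delta
\qquad\mbox{for every }x\in\cX .
\end{equation}

\medskip\noindent{\bf Dropping the message.}
For each $x\in\cX$, write $\sigma_{ux}=\sum_\bx p_x(\bx)\rho_\bx$, where
$p_x$ is a probability distribution on inputs that begin with $ux$. Put
$\Omega_x=\sum_\bx p_x(\bx)\,\omega_\bx$. Bob's part of $\Omega_x$ is
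$\sigma_{ux}$. By Fact~\ref{fact:local}, Alice has a channel $\Lambda_x$
that turns $\ket{\sqrt{\sigma_{ux}}}$ into $\Omega_x$.

The protocol for $f$, on input $(x,y)$, is as follows.
\begin{quote}
The players share $\ket{\sqrt{\sigma_u}}$, and Bob treats his half as
$EM$. Alice applies $\Lambda_x$ to her half. They resume $\cP$ from just
after its first message, with Bob using the index $|u|+1$, the blocks $u$
and the input $y$.
\end{quote}
The shared state does not depend on $(x,y)$. The channel $\Lambda_x$
commutes with Bob's move, so it can be postponed to Alice's next action,
or omitted if she has none. This is therefore a $[t-1;l_2,\ldots,l_t]^B$
protocol.

Suppose $f(x,y)$ is defined. Had the players shared
$\ket{\sqrt{\sigma_{ux}}}$, they would have resumed $\cP$ from
$\Omega_x$. That is a mixture of genuine runs of $\cP$, in each of which
the correct output is $f(x,y)$, so the error would be at most $\delta$.
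By (\ref{eq:vec}), (\ref{eq:near}) and Fact~\ref{fact:close}, sharing
$\ket{\sqrt{\sigma_u}}$ instead adds at most $\sqrt\Delta$.
\end{proof}

\paragraph{Remark:}
For public coin randomised protocols the same proof can be read with no
quantum mechanics. Then $E$ is the public coin, $\rho_\bx$ is the joint
distribution of the coin and the first message, and $H$ is Shannon
entropy. The new public coin is a sample from $\sigma_u$. In place of
$\Lambda_x$, Alice draws her private registers from their conditional
distribution under $\Omega_x$ given this sample, choosing them
arbitrarily if the sample has probability zero. Fact~\ref{fact:close}
becomes the inequality $\frac12\|p-q\|_1\le\|\sqrt p-\sqrt q\|$ for
distributions $p,q$.

\section{Optimal lower bounds for predecessor}
\label{sec:pred}
We first give a bound with explicit constants.

\begin{theorem}
\label{thm:finite}
Let $s\ge2$ and $t\ge1$, and put
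\[
a=\lceil\log s\rceil,\qquad b=a+w,\qquad k=200at^2,\qquad K=200bt^2 .
\]
If $n\ge K^t$ and $m\ge 4K^{2k^t}+n$, then no randomised or address-only
quantum $(s,w,t)$ scheme solves the $(m,n)$-static predecessor problem
with error at most $1/3$.
\end{theorem}
\begin{proof}
Use the alphabet $[K]$. Put $\ell_0=0$ and $\ell_r=k(\ell_{r-1}+1)$, so
that $\ell_t=k+\cdots+k^t\le2k^t$. The choice of $k$ and $K$ gives
\[
\epsilon:=\sqrt{2a\ln2/k}=\sqrt{2b\ln 2/K}=\frac{\sqrt{\ln2}}{10t}
<\frac1{12t}.
\]
Suppose $r\ge1$ and $\CP_{\ell_r,K^r}$ has a $(2r,a,b)^A$ protocol with
error at most $\delta$. Lemmas~\ref{lem:self}(a) and~\ref{lem:elim} give
a $(2r-1,a,b)^B$ protocol for $\CP_{\ell_{r-1}+1,K^r}$ with error at most
$\delta+\epsilon$. Lemmas~\ref{lem:self}(b) and~\ref{lem:elim} then give
a $(2r-2,a,b)^A$ protocol for $\CP_{\ell_{r-1},K^{r-1}}$ with error at
most $\delta+2\epsilon$.

If the scheme existed, Lemma~\ref{lem:sim} would let us start this
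descent at $r=t$ with $\delta=1/3$. We would end with a protocol for
$\CP_{0,1}$ that has no messages and error at most $1/3+2t\epsilon<1/2$.
In that game Bob holds one key, the empty string, and Alice must output
its colour. Without messages her output is independent of the colour, so
the error is at least $1/2$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:main}
Fix $c\ge1$. Let $m$ be sufficiently large, put $L=\log\log m$, and
suppose
\begin{equation}
\label{eq:range}
L^2/\log L\ \le\ \log n\ \le\ 2L^2/\log L .
\end{equation}
A randomised or address-only quantum scheme for the $(m,n)$-static
predecessor problem with at most $n^c$ cells, at most $(\log m)^c$ bits
per cell and error at most $1/3$ needs more than $L/(8c\log L)$ probes.
In particular, Result~\ref{res:main} holds.
\end{theorem}
\begin{proof}
We may assume $s\ge2$. We check the conditions of
Theorem~\ref{thm:finite} for $t=\lfloor L/(8c\log L)\rfloor$. For large
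$m$ we have $t\ge1$, $a\le L^2$ and $200t^2\le L^2$. Hence $k\le L^4$ and
$K\le L^2(L^2+2^{cL})\le2^{2cL}$. It follows that
\[
\log K^t\le2cLt\le L^2/\log L\le\log n
\qquad\mbox{and}\qquad
k^t\le2^{4t\log L}\le2^{L/2}.
\]
So $n\ge K^t$. Also, both $\log K^{2k^t}\le4cL\,2^{L/2}$ and $\log n$ are
$o(2^L)=o(\log m)$, so $4K^{2k^t}+n\le m$. Theorem~\ref{thm:finite}
therefore rules out a scheme with at most $t$ probes.

For every large $m$, some $n$ satisfies (\ref{eq:range}). This gives
Result~\ref{res:main}(a). For every large $n$, the largest $m$ with
$L^2/\log L\le\log n$ satisfies (\ref{eq:range}), because increasing $m$
by one less than doubles $L^2/\log L$. Under (\ref{eq:range}) we have
$\log\log n=\Theta(\log L)$, and hence
$L/\log L=\Theta(\sqrt{\log n/\log\log n}\,)$. This gives
Result~\ref{res:main}(b).
\end{proof}

\section{Conclusion and open problems}
\label{sec:conclusion}
Round elimination can be proved directly in the worst case, by a greedy
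choice of prefix and one entropy inequality. The argument is the same for
classical and quantum protocols, and it gives the lower bounds of Sen and
Venkatesh in full.

We have not settled the question, raised in~\cite{sv}, of quantum schemes
that are not address-only. For such schemes the simulation in
Lemma~\ref{lem:sim} must also send the data register from Alice to Bob,
and her messages become too long for Lemma~\ref{lem:elim} to help. It
would also be interesting to know whether a maximum entropy argument can
simplify the sharper bounds of~\cite{pt} for nearly linear space, which
lie beyond the reach of the usual communication game.

\end{document}
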